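\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\title{Calabi-Yau Obstructions and the Periodicity Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
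\begin{abstract}
De Thanhoffer de V\"olcsey and Van den Bergh proved that in characteristic zero every obstruction class of a $d$-Calabi-Yau algebra is killed by some power of the periodicity operator $u$. We prove over any field that $n!\,u^{n-2}$ times an obstruction of order $n$ is the $n$-th gravity bracket of the Kodaira-Spencer class. If $n!\neq 0$ we deduce that the optimal power of $u$ is $\min(n,\lfloor d/2\rfloor)-1$. If $n!=0$ we show that no power suffices.

For $d=2,3$ we determine all Artin local rings, of equal or mixed characteristic, over which Calabi-Yau deformations are always unobstructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $k$ be a field of arbitrary characteristic. Following Ginzburg \cite{Gi}, a $d$-Calabi-Yau algebra is a homologically smooth $k$-algebra $A$ together with an isomorphism $\RHom_{A^e}(A,A^e)\cong\Sigma^{-d}A$. Such an isomorphism amounts to a non-degenerate class $\eta\in\HC^-_d(A)$, and we study deformations of the pair $(A,\eta)$.

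In characteristic zero, de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV} constructed a DG-Lie algebra governing these deformations. They identified its cohomology with negative cyclic homology, equipped with Menichi's bracket \cite{Me}. They also proved \cite[Thm 1.2]{TV} that all obstructions lie in
\[
\ker\bigl(\HC^-_{d-3}(A)\longrightarrow\HC^{\per}_{d-3}(A)\bigr),
\]
so that there are no obstructions if $d\le 3$. This kernel consists of the classes killed by some power of the periodicity operator $u$. In this paper we determine which power is needed, and what remains true in positive and mixed characteristic.

\medskip

Let $(S,\n)\to(R,\m)$ be a surjection of Artin local rings with residue field $k$ whose kernel $J$ satisfies $\n J=0$. To a deformation of $(A,\eta)$ over $R$ we attach in \S\ref{sec:obs} a class $o\in\HC^-_{d-3}(A)\otimes_kJ$, which vanishes precisely when the deformation lifts to $S$. We say that $o$ has \emph{order $\le n$} if $S$ is a $k$-algebra and $\n^{n+1}=0$. In that case the deformation has a Kodaira-Spencer class $\kappa\in\HH^2(A)\otimes_k\m/\m^2$. Our first result is the following formula, in which $\sB:\HH_q\to\HC^-_{q+1}$ is the Connes map.

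\begin{theorem}\label{thm:A} (Theorem \ref{thm:formula} below)
Over any field, an obstruction of order $\le n$, where $n\ge 2$, satisfies
\[
n!\,u^{n-2}\,o=\sB(\kappa^n\cap\eta).
\]
\end{theorem}

For $n=2$ the right hand side is Menichi's bracket. In general it is, up to sign, the $n$-th gravity bracket on $\HC^-_\bullet(A)$ constructed by Chen, Eshmatov and Liu \cite{CEL}. It depends only on the first order part of the deformation. Since $u\sB=0$ we obtain $n!\,u^{n-1}o=0$, which contains the vanishing theorem of \cite{TV}. The formula also detects non-zero obstructions, and this leads to the exact exponent.

\begin{theorem}\label{thm:B} (Corollary \ref{cor:bound}, Theorem \ref{thm:sharp} and Theorem \ref{thm:bad} below)
Let $d,n\ge2$ and put $e=\min(n,\lfloor d/2\rfloor)-1$.
\begin{enumerate}
\item If $n!\neq0$ in $k$, then $u^eo=0$ for every obstruction $o$ of order $\le n$ of every $d$-Calabi-Yau $k$-algebra.
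\item If $n!\ne 0$ in $k$ and $e\ge1$, then there is such an obstruction with $u^{e-1}o\neq0$.
\item If $n!=0$ in $k$, then there is such an obstruction which is not killed by any power of $u$.
\end{enumerate}
\end{theorem}

In characteristic zero the upper bound $\lfloor d/2\rfloor-1$ already follows from \cite{TV} by counting degrees. The bound $n-1$ is independent of the dimension. The examples in (2) and (3) are group algebras of nilpotent groups.

\medskip

Next we turn to low dimensions. Here we find the exact range of validity of the unobstructedness theorem of \cite{TV}.

\begin{theorem}\label{thm:C} (Corollary \ref{cor:low} and Theorem \ref{thm:bad} below)
Let $d\in\{2,3\}$ and let $(S,\n)$ be an Artin local ring with residue characteristic $p\ge0$. The following are equivalent.
\begin{enumerate}
\item Every $d$-Calabi-Yau algebra over a quotient of $S$ lifts to $S$.
\item Either $S$ contains $\mathbb Q$, or $S$ contains $\mathbb F_p$ and $s^p=0$ for all $s\in\n$.
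\end{enumerate}
\end{theorem}

A Calabi-Yau algebra is called \emph{exact} if $\eta$ vanishes in periodic cyclic homology (see \cite{VdB}). For such algebras no condition on the base is needed. Without exactness even a single lift to characteristic zero may fail to exist.

\begin{theorem}\label{thm:D} (Theorem \ref{thm:exact} and Proposition \ref{prop:nolift} below)
\begin{enumerate}
\item An exact Calabi-Yau algebra of dimension $\le3$ has an exact lift along every surjection of Artin local rings. In particular, over a perfect field of characteristic $p$ it lifts formally to the Witt vectors.
\item If $\operatorname{char}k=p>0$, then $k\langle x,y\rangle/(yx-xy-x^p)$ is $2$-Calabi-Yau, and it has no Calabi-Yau lift to any Artin local ring in which $p\neq0$.
\end{enumerate}
\end{theorem}

The proof of the vanishing theorem in \cite{TV} rests on an $L_\infty$-action due to Daletskii and Tsygan. We use only the Cartan homotopy formula, applied to the tensor algebra of Cuntz and Quillen \cite{CQ} on a lift which need not be associative. The way in which we remove one weight at a time comes from Goodwillie's proof of the nil-invariance of periodic cyclic homology \cite{Go}. Pridham \cite{Pr} used nil-invariance to annihilate obstructions in the setting of semiregularity.

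\begin{remark}
The construction of \cite{TV} was extended to general homotopy calculi by Fiorenza and Kowalzig \cite{FK}. A chain level framed $E_2$-structure was constructed by Brav and Rozenblyum \cite{BR}, and Iwanari \cite{Iw} proved unobstructedness for smooth and proper Calabi-Yau DG-algebras in characteristic zero. The shape of Theorem \ref{thm:A} is suggested by the exponential $e^{x/u}$ which linearizes the Maurer-Cartan equation of a BV-algebra \cite{KKP,Te}. As in \cite{TV}, we treat only algebras concentrated in degree zero.

The condition $s^p=0$ in Theorem \ref{thm:C} corresponds to the ``height $1$ smoothness'' which Ekedahl and Shepherd-Barron \cite{ES} proved for proper Calabi-Yau varieties under a Hodge degeneration hypothesis (see also \cite{BT,Sch}). Here there is no properness or degeneration hypothesis, and tangent spaces may be infinite dimensional.
\end{remark}

\section{Notation and conventions}
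Algebras are unital, and they are associative unless stated otherwise. The letters $(R,\m)$ and $(S,\n)$ denote commutative Artin local rings with residue field $k$. Flat modules over such rings are free. A \emph{small extension} is a surjection $S\to R$ whose kernel $J$ satisfies $\n J=0$.

Hochschild and cyclic complexes are normalized and are taken relative to the base ring at hand. Commutators are graded.

\section{Preliminaries on the Cartan homotopy formula}\label{sec:cartan}
\subsection{Operations}
We use the signs of \cite[\S4]{TV}. For an $R$-algebra $B$ put
\[
\mathfrak C^i(B)=\Hom_R((B/R)^{\otimes i+1},B),\qquad \C_q(B)=B\otimes(B/R)^{\otimes q},
\]
and write $|x|=i$ for $x\in\mathfrak C^i(B)$. The Gerstenhaber bracket is $[x,y]=x\{y\}-(-1)^{|x||y|}y\{x\}$, where
\[
x\{y\}(b_1,b_2,\ldots)=\sum_i(-1)^{|y|i}x(b_1,\ldots,b_i,y(b_{i+1},\ldots),\ldots).
\]
With $\mu(a,b)=-ab$, the differential on cochains is $\delta=[\mu,-]$. For $|x|=1$ it reads
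\begin{equation}\label{eq:delta}
(\delta x)(a,b,c)=a\,x(b,c)-x(ab,c)+x(a,bc)-x(a,b)\,c.
\end{equation}

A cochain $x$ acts on chains by the Lie derivative $L_x$, by the contraction
\[
i_x(b_0\otimes\cdots\otimes b_q)=b_0x(b_1,\ldots,b_{|x|+1})\otimes b_{|x|+2}\otimes\cdots\otimes b_q,
\]
and by a third operator $\mathsf S_x$. We need only the following description of $L_x$ and $\mathsf S_x$. They are signed sums of terms obtained by permuting the entries of a tensor cyclically, applying $x$ to a block of consecutive entries, and (for $\mathsf S_x$) putting $1$ in front. Thus they are linear in $x$ and \emph{do not involve the multiplication of $B$}. If $|x|=0$ then $L_x$ is the sum of the operators which apply $x$ to a single entry.

The negative cyclic complex $\CC^-_\bullet(B)=\C_\bullet(B)[[u]]$ has differential $D=\mathsf b+u\sB$, where $\mathsf b=L_\mu$ and $u$ has homological degree $-2$. We write $\pi$ for reduction modulo $u$. The operator $I_x=i_x+u\mathsf S_x$ has cohomological degree $|x|+1$. We have $[D,L_x]=L_{\delta x}$ and the Cartan homotopy formula \cite{Ri,Ge,TT}, \cite[(4.8)]{TV}
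\begin{equation}\label{eq:cartan}
[D,I_x]=uL_x-I_{\delta x}.
\end{equation}
These are universal identities with integer coefficients, so they hold over every commutative ring.

\subsection{Non-associative products}
Let $a*b=-\mu(a,b)$ be a unital product which need not be associative. Its associator
\[
F=\mu\{\mu\},\qquad F(a,b,c)=(a*b)*c-a*(b*c),
\]
is a normalized cochain. The operator $D_\mu=L_\mu+u\sB$ is still defined on normalized chains, and
\begin{equation}\label{eq:curv}
[\mu,F]=0,\qquad D_\mu^2=L_F.
\end{equation}
Indeed, the proof of $[L_\mu,\sB]=0$ does not use associativity. The identities $[\mu,F]=0$ and $L_\mu^2=L_F$ are universal, so they may be checked over $\mathbb Q$. There they follow from the Jacobi identity and from $[L_\mu,L_\mu]=L_{[\mu,\mu]}$.

\subsection{Periodic cyclic homology}
Put $\CC^{\per}_\bullet=\CC^-_\bullet[u^{-1}]$. The exact sequence $\HC_{i-1}\to\HC^-_i\to\HC^{\per}_i\to\HC_{i-2}$ of \cite[Prop.\ 5.1.5]{Lo} shows that
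\begin{equation}\label{eq:low}
\HC^-_i\to\HC^{\per}_i\ \text{ is injective for $i\le0$ and surjective for $i\le1$.}
\end{equation}
If $y$ is a Hochschild cycle then $\sB y$ is a negative cyclic cycle, and $u\sB y=Dy$. This gives the map $\sB:\HH_q\to\HC^-_{q+1}$ and shows that $u\sB=0$ on homology.

\section{Preliminaries on Calabi-Yau algebras and groups}
\subsection{Calabi-Yau algebras}\label{sec:cy}
A $d$-Calabi-Yau algebra over $R$ is a flat $R$-algebra $B$, perfect as a $B^e$-module, together with a class $\eta\in\HC^-_d(B)$ such that the map $\RHom_{B^e}(B,B^e)\to\Sigma^{-d}B$ defined by $\pi(\eta)$ is invertible. We recall three facts from \cite[Prop.\ 5.5, Prop.\ 5.7, Lemma 6.1]{TV}. Their proofs use no assumption on the characteristic.
\begin{enumerate}
\item The map $\HH^i(B)\to\HH_{d-i}(B):x\mapsto i_x\pi(\eta)$ is bijective.
\item If an algebra has $\HH_i=0$ for $i>d$, then $\pi:\HC^-_d\to\HH_d$ is bijective.
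\item If $B$ is $R$-flat, $\eta\in\HC^-_d(B)$, and the reduction of $(B,\eta)$ modulo $\m$ is $d$-Calabi-Yau, then so is $(B,\eta)$.
\end{enumerate}
In the situation of (3) we call $(B,\eta)$ a \emph{deformation} of its reduction. A \emph{lift} along $S\to R$ is a Calabi-Yau algebra $(B',\eta')$ over $S$ with an isomorphism $B'\otimes_SR\cong B$ which sends $\eta'$ to $\eta$.

Filtering by the powers of $\m$, we see that (2) applies to every flat $R$-algebra whose reduction is $d$-Calabi-Yau.

\subsection{Group algebras}\label{sec:groups}
The mixed complex of a group algebra $kG$ is a direct sum over the conjugacy classes of $G$. For a central element $g$, the summand indexed by $g$ is spanned by the tensors $g_0\otimes\cdots\otimes g_q$ with $g_0\cdots g_q=g$. Omitting $g_0$ identifies it with the bar complex of $G$, so that $\HH_\bullet(kG)_{(g)}=H_\bullet(G,k)$.

Let $c$ be a normalized group $2$-cocycle with values in $k$ and let $z\in G$ be central. The formula for $i_x$ shows that contraction with the Hochschild cocycle $(g_1,g_2)\mapsto c(g_1,g_2)zg_1g_2$ maps $\HH_\bullet(kG)_{(g)}$ to $\HH_{\bullet-2}(kG)_{(zg)}$ by the cap product with $c$.

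Now let $G$ be finitely generated, torsion free and nilpotent, of Hirsch length $d$. Then $G$ is the fundamental group of a closed orientable aspherical $d$-manifold. The fundamental class $[G]\in\HH_d(kG)_{(1)}$ makes $kG$ into a $d$-Calabi-Yau algebra \cite[\S6.1]{Gi}, \cite[\S5]{BD}.

\begin{lemma}\label{lem:burghelea}
Let $G$ be as above and let $z\ne1$ be a central element such that $G/\langle z\rangle$ is torsion free. If $y\in\HH_i(kG)_{(z)}=H_i(G,k)$ has non-zero image in $H_i(G/\langle z\rangle,k)$, then $\sB y\neq0$ in $\HC^-_{i+1}(kG)$.
\end{lemma}
\begin{proof}
Since $z$ has infinite order, Burghelea's theorem \cite{Bu}, \cite[\S9.7]{We} identifies $\HC_\bullet(kG)_{(z)}$ with $H_\bullet(G/\langle z\rangle,k)$, for arbitrary coefficients. The map from Hochschild homology is induced by $G\to G/\langle z\rangle$. These groups vanish in large degrees, so the periodic cyclic homology of this summand is zero. Hence the connecting map $\HC_i\to\HC^-_{i+1}$ is bijective on this summand. Its composition with $\HH_i\to\HC_i$ is $\sB$.
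\end{proof}

\section{The obstruction class}\label{sec:obs}
In this section we check that the obstruction theory of \cite{TV} makes sense for an arbitrary small extension $S\to R$ with kernel $J$. Let $(B,\eta)$ be $d$-Calabi-Yau over $R$ and put $A=B\otimes_Rk$. We represent $\eta$ by a cycle, whose reduction modulo $\m$ we denote by $\eta_0$.

Define a complex by
\[
\mathfrak D^i=\mathfrak C^i(A)\oplus\CC^-_{d+1-i}(A),\qquad
\partial(x,\xi)=(\delta x,\,D\xi-(-1)^{|x|}L_x\eta_0),
\]
and put
\[
\Psi:\mathfrak D^i\longrightarrow\CC^-_{d-1-i}(A):(x,\xi)\mapsto u\xi-(-1)^{|x|}I_x\eta_0.
\]
These are the complex and the map of \cite[Thm 10.1]{TV}, with the suspensions omitted. By \eqref{eq:cartan} we have $D\Psi=\Psi\partial$. The map $\Psi$ sends $0\oplus\CC^-_\bullet(A)$ isomorphically to $u\CC^-_\bullet(A)$ and induces $x\mapsto\pm i_x\pi(\eta_0)$ on the quotients. So it is a quasi-isomorphism by \S\ref{sec:cy}(1).

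Choose an $R$-basis of $B$ containing $1$ and let $\tilde B$ be the free $S$-module on this basis. A \emph{prelift} is a pair $(\mu,\tilde\eta)$, where $-\mu$ is a unital, possibly non-associative product on $\tilde B$ lifting that of $B$, and $\tilde\eta\in\CC^-_d(\tilde B)$ lifts the chosen cycle. Put
\[
F=\mu\{\mu\}\in\mathfrak C^2(A)\otimes_kJ,\qquad E=D_\mu\tilde\eta\in\CC^-_{d-1}(A)\otimes_kJ.
\]
By \eqref{eq:curv} we have $\delta F=0$ and $DE=L_F\eta_0$. So $(F,E)$ is a cocycle in $\mathfrak D^2\otimes_kJ$. We define $o\in\HC^-_{d-3}(A)\otimes_kJ$ to be the class of
\begin{equation}\label{eq:ohat}
\hat o=\Psi(F,E)=uE-I_F\eta_0.
\end{equation}
In characteristic zero this is, up to sign, the class considered in \cite[Thm 12.1]{TV}.

\begin{proposition}\label{prop:obs}
The class $o$ is independent of the choices, and it is functorial for morphisms of small extensions inducing the identity on $k$. It vanishes if and only if $(B,\eta)$ lifts to $S$. In that case the prelifts with $F=E=0$ form a torsor under the cocycles in $\mathfrak D^1\otimes_kJ$, and every lift is isomorphic to one of them.
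\end{proposition}
\begin{proof}
The pair $(\tilde B,1)$ is unique up to an isomorphism which reduces to the identity of $B$. The prelifts form a torsor under $\mathfrak D^1\otimes_kJ$, and adding $(x,\xi)$ changes $(F,E)$ by $\partial(x,\xi)$. So $o$ does not depend on the prelift.

If the cycle representing $\eta$ is changed by $D\gamma$, we may change $\tilde\eta$ by $D_\mu\tilde\gamma$ for a lift $\tilde\gamma$ of $\gamma$. Let $\gamma_0$ be the reduction of $\gamma$. By \eqref{eq:curv} and \eqref{eq:cartan}, $\hat o$ then changes by $uL_F\gamma_0-I_FD\gamma_0=DI_F\gamma_0$. Thus $o$ is well defined. Functoriality is clear from the construction.

A prelift with $F=E=0$ is a lift by \S\ref{sec:cy}(3). Conversely, given a lift $(B',\eta')$, we may identify $B'$ with $\tilde B$ as a module and correct a cycle representing $\eta'$ by a boundary, so that it reduces to the chosen cycle. The remaining claims follow since $\Psi$ is a quasi-isomorphism.
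\end{proof}

\section{Obstructions of order $n$}\label{sec:formula}
In this section $S$ is a $k$-algebra with $\n^{n+1}=0$, where $n\ge2$. We keep the notation of \S\ref{sec:obs}, we take $\tilde B=A\otimes_kS$, and we fix a prelift $(\mu,\tilde\eta)$. Write its product as
\[
a*b=ab-\nu(a,b),\qquad\nu\in\mathfrak C^1(A)\otimes_k\n.
\]
Modulo $\n^2+J$ the cochain $\nu$ is a cocycle. Its class is the Kodaira-Spencer class $\kappa\in\HH^2(A)\otimes_k\m/\m^2$. Since $\n J=\n^{n+1}=0$, multiplication defines a map $(\m/\m^2)^{\otimes n}\to\n^n$. So we have a class
\[
\kappa^n\cap\eta\overset{\text{def}}{=}i_\kappa^n\pi(\eta_0)\in\HH_{d-2n}(A)\otimes_k\n^n.
\]

\begin{theorem}\label{thm:formula}
In $\HC^-_{d-2n+1}(A)\otimes_k\n$ we have $n!\,u^{n-2}o=\sB(\kappa^n\cap\eta)$.
\end{theorem}

\begin{corollary}\label{cor:bound}
We have $n!\,u^{n-1}o=0$. If $n!\neq0$ in $k$ and $d\ge2$, then $u^eo=0$ for $e=\min(n,\lfloor d/2\rfloor)-1$.
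\end{corollary}
\begin{proof}
The first claim follows from $u\sB=0$. If $n!\neq0$, it shows that $u^{n-1}o=0$, and so $o$ vanishes in periodic cyclic homology. The class $u^{\lfloor d/2\rfloor-1}o$ has homological degree $\le0$. Hence it is zero by \eqref{eq:low}.
\end{proof}

The proof of Theorem \ref{thm:formula} consists of three lemmas and a short induction.

\subsection{The tensor algebra}
Let $T$ be the tensor algebra of the $S$-module $\tilde B$, modulo the relation which identifies $1\in\tilde B$ with the unit. Let $\rho:\tilde B\to T$ be the canonical map and put
\[
\omega(a,b)=\rho(a*b)-\rho(a)\rho(b).
\]
Let $T_j\subset T$ be the span of the elements
\begin{equation}\label{eq:basis}
\rho(a_0)\,\omega(a_1,a_2)\cdots\omega(a_{2j-1},a_{2j}).
\end{equation}
We say that $T_j$ has \emph{weight} $j$. We write $-\tau$ for the multiplication of $T$, which is associative. When $*$ is associative the next lemma is contained in \cite[\S1]{CQ}.

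\begin{lemma}\label{lem:T}
We have $T=\bigoplus_{j\ge 0}T_j$, and $\rho$ identifies $\tilde B$ with $T_0$. Furthermore $\tau=\tau_{-1}+\tau_0+\tau_1$, where $\tau_w(T_i,T_j)\subset T_{i+j+w}$ and
\begin{enumerate}
\item $\tau_{-1}$ takes values in $JT$, and $\tau_{-1}(T_0,T)=0$;
\item on $T_0\times T_0$ we have $\tau_0=\mu$ and $\tau_1=\omega$;
\item $\tau_{-1}$ and $\tau_1$ are normalized cochains.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{1\}\cup\{b_i\}$ be a basis of $\tilde B$. Then $T$ is the free algebra on the $\rho(b_i)$. The cochain $\omega$ is normalized, and $\omega(b_i,b_j)$ equals $-\rho(b_i)\rho(b_j)$ plus shorter words. Hence the elements \eqref{eq:basis} with $a_0\in\{1\}\cup\{b_i\}$ and $a_1,\ldots,a_{2j}\in\{b_i\}$ form a basis of $T$. This proves the first assertion.

Expanding the definition of $\omega$ gives
\begin{align}
\rho(a)\rho(b)&=\rho(a*b)-\omega(a,b),\label{eq:rr}\\
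\omega(a,b)\rho(c)&=\rho(a)\omega(b,c)+\omega(a,b*c)-\omega(a*b,c)+\rho(F(a,b,c)).\label{eq:wr}
\end{align}
So $T_0T_j\subset T_j+T_{j+1}$ and $\omega(a,b)T_j\subset T_{j+1}+JT_j$. Using $J^2=0$ we find
\[
T_iT_j\subset JT_{i+j-1}+T_{i+j}+T_{i+j+1}.
\]
This gives the decomposition of $\tau$ and (1). Statement (2) is \eqref{eq:rr}, and (3) holds because multiplication by $1$ preserves the weight.
\end{proof}

\subsection{Raising the weight}
Put $X=\CC^-_\bullet(T)$ and let $D_T$ be its differential. The weight of a tensor is the sum of the weights of its entries. Let $X_{\ge j}$ consist of the power series in $u$ whose coefficients have only components of weight $\ge j$. The weight zero part of $X$ is $\CC^-_\bullet(\tilde B)$, so we may view $\tilde\eta$, $E$ and $\hat o$ as elements of $X$.

Let $N\in\mathfrak C^0(T)$ be multiplication by $j$ on $T_j$. Then $L_N$ multiplies a homogeneous chain by its weight, and $\delta N=[\tau,N]=\tau_{-1}-\tau_1$. By \eqref{eq:cartan} the operator $\nabla=[D_T,I_N]$ is given by
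\[
\nabla=uL_N+I_{\tau_1}-I_{\tau_{-1}}.
\]
By its definition $\nabla$ commutes with $D_T$.

\begin{lemma}\label{lem:nabla}
We have $\nabla(JX)\subset JX_{\ge1}$, and for $j\ge1$
\[
(ju-\nabla)X_{\ge j}\subset X_{\ge j+1}+JX_{\ge j-1}.
\]
\end{lemma}
\begin{proof}
The operator $\mathsf S_{\tau_w}$ changes the weight by $w$. The operator $i_{\tau_w}$ applies $\tau_w$ and then multiplies once in $T$. By Lemma \ref{lem:T} and $J^2=0$ we get, for $j\ge0$,
\begin{equation}\label{eq:weights}
I_{\tau_1}X_{\ge j}\subset X_{\ge j+1}+JX_{\ge j},\qquad I_{\tau_{-1}}X_{\ge j}\subset JX_{\ge j-1}.
\end{equation}
Both claims now follow from $(j-L_N)X_{\ge j}\subset X_{\ge j+1}$.
\end{proof}

\begin{lemma}\label{lem:first}
We have $D_T(u-\nabla)\tilde\eta\equiv\hat o$ modulo $X_{\ge2}+JX_{\ge1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:T}
\[
D_T\tilde\eta=E+L_{\tau_1}\tilde\eta\in JX+X_{\ge1}.
\]
So $D_T(u-\nabla)\tilde\eta=(u-\nabla)D_T\tilde\eta$ lies in $JX+X_{\ge2}$ by Lemma \ref{lem:nabla}. It remains to show that its component of weight zero is $\hat o$.

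The operators $L_N$ and $I_{\tau_{-1}}$ kill $\tilde\eta$. Hence \eqref{eq:cartan} gives
\[
D_T(u-\nabla)\tilde\eta=uD_T\tilde\eta-D_TI_{\tau_1}\tilde\eta
=uE-I_{\tau_1}D_T\tilde\eta+I_{\delta\tau_1}\tilde\eta.
\]
The middle term on the right lies in $X_{\ge1}$ by \eqref{eq:weights}.

For the last term, note that $T_{\ge1}=\bigoplus_{j\ge1}T_j$ is a left ideal which contains the values of $\tau_1$. So for $a,b,c\in T_0$ the formulas \eqref{eq:delta} and \eqref{eq:wr} yield
\[
(\delta\tau_1)(a,b,c)\equiv-\omega(a,b)\rho(c)\equiv-F(a,b,c)\pmod{T_{\ge1}}.
\]
Thus the weight zero component of $I_{\delta\tau_1}\tilde\eta$ is $-I_F\tilde\eta$. This equals $-I_F\eta_0$ since $\n J=0$, and we conclude by \eqref{eq:ohat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Put
\[
\Theta_j=(ju-\nabla)\cdots(2u-\nabla)(u-\nabla)\tilde\eta.
\]
We claim that
\begin{equation}\label{eq:induction}
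D_T\Theta_j\equiv j!\,u^{j-1}\hat o\pmod{X_{\ge j+1}+JX_{\ge1}}.
\end{equation}
For $j=1$ this is Lemma \ref{lem:first}. For $j\ge2$ we have $D_T\Theta_j=(ju-\nabla)D_T\Theta_{j-1}$. By Lemma \ref{lem:nabla}, $ju-\nabla$ maps $X_{\ge j}+JX_{\ge1}$ into $X_{\ge j+1}+JX_{\ge1}$, and $\nabla\hat o\in JX_{\ge1}$. The claim follows by induction.

Now give $A\otimes_kS$ its undeformed multiplication, and let $\phi:T\to A\otimes_kS$ be the algebra map with $\phi\rho=\operatorname{Id}$. Then $\phi(\omega(a,b))=-\nu(a,b)$, and so $\phi(T_j)\subset A\otimes_k\n^j$. Hence the chain map induced by $\phi$ kills $X_{\ge n+1}+JX_{\ge1}$, and \eqref{eq:induction} gives
\begin{equation}\label{eq:pushed}
D\phi(\Theta_n)=n!\,u^{n-1}\hat o.
\end{equation}

Modulo $u$ we have $\Theta_n\equiv(i_{\tau_{-1}}-i_{\tau_1})^n\pi(\tilde\eta)$. Contractions preserve the span of the tensors $t\otimes a_1\otimes\cdots\otimes a_q$ with $t\in T$ and all $a_i\in T_0$. On such a tensor $i_{\tau_{-1}}$ vanishes, and $i_{\tau_1}$ gives $t\,\omega(a_1,a_2)\otimes a_3\otimes\cdots\otimes a_q$. Therefore
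\[
\phi(\Theta_n)=y+u\Theta',\qquad y=i_\nu^n\pi(\tilde\eta)=i_\nu^n\pi(\eta_0),
\]
for some $\Theta'\in\CC^-_\bullet(A)\otimes_kS$. The chain $y$ depends only on $\nu$ modulo $\n^2+J$. So it is a Hochschild cycle, and it represents $\kappa^n\cap\eta$. In particular $Dy=u\sB y$. Dividing \eqref{eq:pushed} by $u$ we obtain
\[
n!\,u^{n-2}\hat o=\sB y+D\Theta'.\qedhere
\]
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}
In this section we prove the following result. Applied with $e+1$ in place of $n$, it gives Theorem \ref{thm:B}(2).

\begin{theorem}\label{thm:sharp}
Let $n\ge2$ and $d\ge2n$, and assume $n!\neq0$ in $k$. There are a finitely generated torsion free nilpotent group $G$ of Hirsch length $d$ and a deformation of $(kG,[G])$ over $k[t]/(t^n)$ whose obstruction with respect to $k[t]/(t^{n+1})$ satisfies $u^{n-2}o\neq0$.
\end{theorem}

We first need a source of deformations. For a free abelian group $\Lambda$ with basis $\lambda_1,\ldots,\lambda_l$ put $\vol=\dd\log\lambda_1\wedge\cdots\wedge\dd\log\lambda_l\in\Omega^l_{R\Lambda/R}$.

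\begin{lemma}\label{lem:crossed}
Let $H$ be a finitely generated torsion free nilpotent group which acts on the $R$-algebra $P=R\Lambda$ and fixes $\vol$. Assume that modulo $\m$ the action comes from a unipotent action on $\Lambda$, and put $G=\Lambda\rtimes H$. Then $P\rtimes H$ underlies a deformation of $(kG,[G])$.
\end{lemma}
\begin{proof}
Let $h$ be the Hirsch length of $H$. By \S\ref{sec:cy} it suffices to lift $[G]$ to $\HH_{h+l}(P\rtimes H)$. The Hochschild complex of $P\rtimes H$ splits over the conjugacy classes of $H$. For the summand indexed by $1\in H$ there is a spectral sequence \cite{Lor}, natural in $R$, with
\[
E^2_{ij}=H_i(H,\HH_j(P))=H_i(H,\Omega^j_{P/R}).
\]
So in degree $h+l$ the homology of this summand is $H_h(H,\Omega^l_{P/R})=(\Omega^l_{P/R})^H$. For $R=k$, the part of the spectral sequence belonging to $1\in G$ is the Hochschild-Serre spectral sequence of $\Lambda\subset G$, and $[G]$ corresponds to $\pm\vol$. By hypothesis this invariant lifts to $R$.
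\end{proof}

\subsection{The construction}\label{sec:construction}
Put $m=n-1$, $R=k[t]/(t^n)$ and $q=1+t$. Let $U$ and $V$ be the groups of integer valued polynomials in a variable $r$ of degree $\le m-1$ and $\le m-2$ respectively. For $r\in\mathbb Z$ let $X_r\in U^*=\Hom(U,\mathbb Z)$ be evaluation at $r$. The $X_r$ generate $U^*$. A homomorphism from $U^*$ to an abelian group is the same as a sequence indexed by $\mathbb Z$ whose $m$-th difference is zero.

Let $\Lambda=\langle z\rangle\times U^*\cong\mathbb Z^{m+1}$, written multiplicatively. We define automorphisms $a$, $y_f$ (for $f\in V$) and $w$ of the $R$-algebra $P=R\Lambda$ by
\begin{align*}
a&:\ z\mapsto qz,&X_r&\mapsto X_{r+1},\\
y_f&:\ z\mapsto z,&X_r&\mapsto(q^rz)^{f(r)}X_r,\\
w&:\ z\mapsto z,&X_r&\mapsto\exp(tq^rz)X_r.
\end{align*}
Here $y_f$ is well defined since $f(r)$ and $rf(r)$ have degree $<m$. The exponential is a homomorphism $tP\to P^\times$, since $t^n=0$ and $(n-1)!$ is invertible. The $m$-th difference of $tq^rz$ is $t^{m+1}q^rz=0$, so $w$ is well defined too.

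The map $f\mapsto y_f$ is a homomorphism, and $w$ commutes with the $y_f$. From $a(q^rz)=q^{r+1}z$ we get $awa^{-1}=w$ and $ay_fa^{-1}=y_{f'}$, where $f'(r)=f(r-1)$. So we have an action on $P$ of the torsion free nilpotent group
\[
H=(V\rtimes\langle a\rangle)\times\langle w\rangle\times\mathbb Z^{d-2n},
\]
where $\langle a\rangle$, $\langle w\rangle$ are infinite cyclic and the last factor acts trivially.

This action fixes $\vol$. Indeed, $a$ rescales $z$ and is unipotent on $U^*$, while $y_f$ and $w$ fix $z$ and multiply each $X_r$ by a function of $z$. Modulo $t$ the action comes from a unipotent action on $\Lambda$, in which $w$ acts trivially. By Lemma \ref{lem:crossed}, $B=P\rtimes H$ underlies a deformation of $(kG,[G])$, where
\[
G=\Gamma\times\langle w\rangle\times\mathbb Z^{d-2n},\qquad\Gamma=\Lambda\rtimes(V\rtimes\langle a\rangle).
\]
The group $\Gamma$ has Hirsch length $2m+1$, so $G$ has Hirsch length $d$. The element $z$ is central in $G$ and $G/\langle z\rangle$ is torsion free.

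We will use three integral cohomology classes of $G$.
\begin{itemize}
\item If we regard $q$ as a new generator of infinite order, then the formulas for $a$ and $y_f$ define a central extension $\hat\Gamma=(\langle q\rangle\times\Lambda)\rtimes(V\rtimes\langle a\rangle)$ of $\Gamma$ by $\mathbb Z$. Let $c$ be its cocycle for the obvious section.
\item Let $\epsilon:\Gamma\to\mathbb Z$ be the homomorphism which sends each $X_r$ to $1$ and kills $z$, $V$ and $a$.
\item Let $\psi:G\to\mathbb Z$ be the exponent of $w$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Identify $B$ with $kG\otimes_kR$ by means of the basis $\lambda h$, where $\lambda\in\Lambda$ and $h\in H$. Modulo $t^2$ we have $w(\lambda)=(1+t\epsilon(\lambda)z)\lambda$. So the product of $B$ is
\[
g_1*g_2\equiv\bigl(1+t\,c(g_1,g_2)+t\,\psi(g_1)\epsilon(g_2)z\bigr)g_1g_2\pmod{t^2}.
\]
We now apply \S\ref{sec:groups}. Cap products with classes of even degree commute. Hence the component of $\kappa^n\cap[G]$ in the summand indexed by $z$ is $y\otimes t^n$, where
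\[
y=\pm n\,(c^{m}\cup\psi\cup\epsilon)\cap[G]\in H_{d-2n}(G,k).
\]
By Lemma \ref{lem:number} in the appendix, $\langle c^m\cup\epsilon,[\Gamma]\rangle=\pm m!\,(m-1)!$. So the projection $G\to\mathbb Z^{d-2n}$ sends $y$ to $\pm n!\,(n-2)!$ times the fundamental class, which is not zero. This projection factors through $G/\langle z\rangle$. Hence $\sB y\neq0$ by Lemma \ref{lem:burghelea}, and Theorem \ref{thm:formula} gives $u^{n-2}o\neq0$.
\end{proof}

\section{Unobstructedness in positive and mixed characteristic}
\subsection{Bases of height one}
\begin{theorem}\label{thm:height}
Let $(A,\eta)$ be a $d$-Calabi-Yau $k$-algebra such that $\HC^-_{d-3}(A)\to\HC^{\per}_{d-3}(A)$ is injective. Let $S$ be a $k$-algebra. If $\operatorname{char}k=p>0$, assume that $s^p=0$ for all $s\in\n$. Then every deformation of $(A,\eta)$ over a quotient of $S$ lifts to $S$.
\end{theorem}

An Artin local ring which contains a field has a coefficient field. So \eqref{eq:low} yields the following.

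\begin{corollary}\label{cor:low}
In Theorem \ref{thm:C}, (2) implies (1).
\end{corollary}

For the proof we need a polarized form of Theorem \ref{thm:formula} in which no factorial occurs. Put $Q_n=k[\varepsilon_1,\ldots,\varepsilon_n]/(\varepsilon_1^2,\ldots,\varepsilon_n^2)$.

\begin{lemma}\label{lem:multi}
Let $n\ge2$, $S=Q_n$ and $J=k\varepsilon_1\cdots\varepsilon_n$. Consider a deformation over $S/J$ of any $d$-Calabi-Yau algebra, and write $\kappa=\sum_j\kappa_j\otimes\varepsilon_j$. Then
\[
u^{n-2}o=\sB(i_{\kappa_1}\cdots i_{\kappa_n}\pi(\eta_0))\otimes\varepsilon_1\cdots\varepsilon_n.
\]
In particular $u^{n-1}o=0$.
\end{lemma}
\begin{proof}
Choose a prelift $(\mu,\tilde\eta)$ on $A\otimes_kS$. For $0\le j\le n$ let $\mu_j$ be obtained by setting $\varepsilon_{j+1}=\cdots=\varepsilon_n=0$ in the structure constants of $\mu$. Then $-\mu_j$ is an associative product on $A\otimes_kS$ for $j<n$.

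The cochain $\nu_j=\mu_j-\mu_{j-1}$ is divisible by $\varepsilon_j$. Hence $[\mu_{j-1},\nu_j]=\mu_j\{\mu_j\}$, which is zero for $j<n$ and equal to $F$ for $j=n$. Put $\Pi_j=u+I_{\nu_j}$, where the contraction is formed with the product $-\mu_{j-1}$. Since $I_{\nu_j}L_{\nu_j}=0$, formula \eqref{eq:cartan} gives
\[
D_{\mu_{j-1}}\Pi_j=\Pi_jD_{\mu_j}\quad(j<n),\qquad D_{\mu_{n-1}}\Pi_n=\Pi_nD_\mu-I_F.
\]
Each $\Pi_j$ acts as $u$ on chains with coefficients in $J$. It follows that
\[
D(\Pi_1\cdots\Pi_n\tilde\eta)=u^{n-1}\hat o.
\]
Modulo $u$ the chain $\Pi_1\cdots\Pi_n\tilde\eta$ is a Hochschild cycle representing the class $i_{\kappa_1}\cdots i_{\kappa_n}\pi(\eta_0)\otimes\varepsilon_1\cdots\varepsilon_n$. We divide by $u$ as in the proof of Theorem \ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
In characteristic zero this is \cite[Cor.\ 12.5]{TV}, and it also follows from Corollary \ref{cor:bound}. So assume $\operatorname{char}k=p>0$. Put $P_r=k[t_1,\ldots,t_r]/(t_1^p,\ldots,t_r^p)$.

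\emph{Step 1. Deformations lift along $P_r\to P_r/\mathfrak a$ for every proper monomial ideal $\mathfrak a$.} This map is a composition of small extensions $P_r/\mathfrak b\to P_r/(\mathfrak b,t^\alpha)$, where $\mathfrak b$ is a monomial ideal and $t^\alpha\notin\mathfrak b$. Let $o_\alpha\otimes t^\alpha$ be an obstruction for such an extension.

Put $n=\sum_i\alpha_i$ and divide $\varepsilon_1,\ldots,\varepsilon_n$ into blocks of sizes $\alpha_1,\ldots,\alpha_r$. Sending $t_i$ to the sum of the $i$-th block kills every monomial which does not divide $t^\alpha$. So it defines a map $P_r/\mathfrak b\to Q_n$, which sends $t^\alpha$ to $\alpha_1!\cdots\alpha_r!\,\varepsilon_1\cdots\varepsilon_n$. This coefficient is non-zero because all $\alpha_i<p$.

By functoriality, a non-zero multiple of $o_\alpha$ is therefore an obstruction for $Q_n\to Q_n/(\varepsilon_1\cdots\varepsilon_n)$. If $n=1$ it vanishes, since the constant deformation is a lift. If $n\ge2$ it vanishes by Lemma \ref{lem:multi} and the injectivity hypothesis.

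\emph{Step 2. If $s^p=0$ for all $s\in\m$, then every deformation $Z$ over $R$ is induced from a deformation over some $P_r$ by a map $P_r\to R$.} We use induction on $\dim_kR$, the case $R=k$ being trivial. Choose $0\ne s\in\m$ with $\m s=0$. By induction the reduction of $Z$ modulo $s$ is induced from a deformation $Y$ over some $P_r$ by a map $P_r\to R/(s)$. By the hypothesis on $R$ this map lifts to $f:P_r\to R$. By Proposition \ref{prop:obs}, $Z$ is obtained from $f_*Y$ by adding $v\otimes s$, for some cocycle $v\in\mathfrak D^1$.

Consider the ring
\[
P'=P_{r+1}/(t_1t_{r+1},\ldots,t_rt_{r+1},t_{r+1}^2)=P_r\oplus kt_{r+1}.
\]
Adding $v\otimes t_{r+1}$ to $Y$ gives a deformation over $P'$. It induces $Z$ by the map $P'\to R$ which extends $f$ and sends $t_{r+1}$ to $s$. By Step 1 it lifts to $P_{r+1}$. This completes the induction.

Finally let $R$ be a quotient of $S$. By Step 2 a deformation over $R$ is induced by a map $P_r\to R$. By the hypothesis on $S$ this map lifts to $S$, and hence so does the deformation.
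\end{proof}

\subsection{Exact Calabi-Yau algebras}
Here $S\to R$ is an arbitrary small extension, possibly of mixed characteristic.

\begin{theorem}\label{thm:exact}
Let $(B,\eta)$ be an exact $d$-Calabi-Yau algebra over $R$. Then $o$ vanishes in $\HC^{\per}_{d-3}(A)\otimes_kJ$. If $d\le3$ then $(B,\eta)$ has an exact lift to $S$.
\end{theorem}
\begin{proof}
Write the cycle representing $\eta$ as $D\gamma$ with $\gamma\in\CC^{\per}_{d+1}(B)$. Let $\gamma_0$ be the reduction of $\gamma$, and choose a prelift $(\mu,\tilde\eta)$ and a lift $\tilde\gamma$ of $\gamma$. Then
\[
\zeta=D_\mu\tilde\gamma-\tilde\eta\in\CC^{\per}_d(A)\otimes_kJ,
\]
and \eqref{eq:curv} gives $D\zeta=L_F\gamma_0-E$. By \eqref{eq:cartan}
\[
\hat o=uL_F\gamma_0-uD\zeta-I_FD\gamma_0=D(I_F\gamma_0-u\zeta).
\]
This proves the first claim.

If $d\le3$ then $o=0$ by \eqref{eq:low}. So we may assume $F=E=0$, and then $\zeta$ is a cycle. Adding a cocycle $(x,\xi)\in\mathfrak D^1\otimes_kJ$ to the prelift changes $u\zeta$ by
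\[
uL_x\gamma_0-u\xi=DI_x\gamma_0-\Psi(x,\xi).
\]
The map $\HC^-_{d-2}(A)\to\HC^{\per}_{d-2}(A)$ is surjective by \eqref{eq:low}, and $\Psi$ is a quasi-isomorphism. So for a suitable $(x,\xi)$ the new $\zeta$ is a boundary in the periodic complex. Then so is the new $\tilde\eta$.
\end{proof}

\section{Obstructed examples}
The next result gives the implication (1)$\Rightarrow$(2) of Theorem \ref{thm:C}. Indeed, if (2) fails, we apply it to $S/p\n$ when $p\ne0$ in $S$, and otherwise to $S/t^p\n$ for some $t\in\n$ with $t^p\ne0$. For $S=k[t]/(t^{p+1})$ it gives Theorem \ref{thm:B}(3).

\begin{theorem}\label{thm:bad}
Let $\operatorname{char}k=p>0$ and let $S\to R$ be a small extension with kernel $J\neq0$. Assume that either
\begin{enumerate}
\item[(a)] $pS=0$ and $J=t^pS$ for some $t\in\n$, or
\item[(b)] $J=pS$.
\end{enumerate}
Then for every $d\ge2$ there is a $d$-Calabi-Yau algebra over $R$ whose obstruction is non-zero in periodic cyclic homology.
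\end{theorem}

We start by reducing to dimension two.

\begin{lemma}\label{lem:product}
Let $(B,\eta)$ be $d$-Calabi-Yau over $R$. Assume that the algebra $B$ lifts to a flat $S$-algebra $\tilde B$, and that $o$ is non-zero in periodic cyclic homology. Then $B[v^{\pm1}]$ has a $(d+1)$-Calabi-Yau structure with the same two properties.
\end{lemma}
\begin{proof}
We use the product of $\tilde B$ for the prelift, so that $F=0$ and $\hat o=uD\tilde\eta$. Choose a cycle $\theta\in\CC^-_1(\mathbb Z[v^{\pm1}])$ of degree zero in $v$ with $\pi(\theta)=v^{-1}\otimes v$. It exists by \S\ref{sec:cy}(2).

The shuffle and cyclic shuffle maps \cite[\S4.3]{Lo} define a natural $u$-linear external product $\times$ on negative cyclic chains. It is a chain map, and modulo $u$ it is the shuffle product. The class $\eta\times\theta$ is non-degenerate, since it corresponds to a tensor product of two isomorphisms. Using the prelift $\tilde\eta\times\theta$ we see that its obstruction is $o\times\theta$.

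Consider the map $(\xi,\xi')\mapsto\xi\times1+\xi'\times\theta$ from $\CC^-_\bullet(A)\oplus\CC^-_{\bullet-1}(A)$ to the summand of $\CC^-_\bullet(A[v^{\pm1}])$ of degree zero in $v$. By the K\"unneth formula it is a quasi-isomorphism modulo $u$, and hence it is a quasi-isomorphism. So no power of $u$ kills $o\times\theta$.
\end{proof}

\begin{proposition}\label{prop:nolift}
Let $\operatorname{char}k=p>0$, $f=yx-xy-x^p$ and $A=k\langle x,y\rangle/(f)$. Then $A$ is $2$-Calabi-Yau. If $B$ is a $2$-Calabi-Yau algebra over an Artin local ring $S$ with $B\otimes_Sk\cong A$ as algebras, then $p=0$ in $S$.
\end{proposition}
\begin{proof}
The algebra $A$ is an Ore extension of $k[x]$. Consider the standard complex of bimodules
\begin{equation}\label{eq:res}
0\to A\otimes A\xrightarrow{(\partial f/\partial x,\ \partial f/\partial y)}(A\otimes A)^2\to A\otimes A\to A\to0,
\end{equation}
where
\[
\frac{\partial f}{\partial x}=y\otimes1-1\otimes y-\sum_{i=0}^{p-1}x^i\otimes x^{p-1-i},\qquad
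\frac{\partial f}{\partial y}=1\otimes x-x\otimes1.
\]
Filter $A$ by $\deg x=1$, $\deg y=p$. The associated graded complex is the Koszul resolution of $k[x,y]$. So \eqref{eq:res} is exact and $\RHom_{A^e}(A,A^e)$ is concentrated in degree two. In that degree it is the bimodule generated by an element $\theta$ with relations
\[
x\theta=\theta x,\qquad\theta y-y\theta=\sum_{i=0}^{p-1}x^{p-1-i}\theta x^i.
\]
By the first relation the last sum is $px^{p-1}\theta=0$. So this bimodule is $A$, and $A$ is $2$-Calabi-Yau.

Now let $B$ be as in the statement. By flatness $B=S\langle x,y\rangle/(\tilde f)$ for a lift $\tilde f$ of $f$. The analogue of \eqref{eq:res} for $\tilde f$ is a complex of free $S$-modules which is exact modulo $\n$. Hence it is exact.

Put $g=\tilde f(x,0)\in S[x]$ and $M=S[x]/(g)$. Since $g\equiv-x^p$ modulo $\n$, the $S$-module $M$ is free of rank $p$. As $M$ is a commutative quotient of $B$, the resolution shows that $\HH^2(B,M)$ is a quotient of $M/g'M$, where $g'=\dd g/\dd x$. On the other hand the Calabi-Yau property gives $\HH^2(B,M)\cong\HH_0(B,M)=M$. Comparing lengths we find $g'\in(g)$.

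So $\dd/\dd x$ acts on $M$, and its commutator with $x$ is the identity. Taking traces gives $p=0$ in $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
By Lemma \ref{lem:product} and \eqref{eq:low} it suffices to find a $2$-Calabi-Yau algebra $(B,\eta)$ over $R$ with $o\ne0$, such that $B$ lifts to a flat $S$-algebra $\tilde B$.

In case (b) take $\tilde B=S\langle x,y\rangle/(yx-xy-x^p)$. Its reduction $B$ is obtained by base change from $\mathbb F_p$. By Proposition \ref{prop:nolift} it is $2$-Calabi-Yau and has no Calabi-Yau lift to $S$. Hence $o\neq0$.

In case (a) put $q=1+t$ and $\tilde B=S\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy)$. Consider the chain
\[
\sigma=x^p(xy)^{-1}\otimes x\otimes y-x^p(yx)^{-1}\otimes y\otimes x.
\]
Using $(xy)^{-1}\otimes xy=(yx)^{-1}\otimes yx$ and $yx^py^{-1}=q^px^p$ we compute
\[
\mathsf b\sigma=(q^p-1)\,x^{p-1}\otimes x=t^p\,x^{p-1}\otimes x.
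\]
So $\sigma$ is a Hochschild cycle over $R$. Over $k$ it corresponds to the volume form $x^p\,\dd\log x\wedge\dd\log y$ on $A=k[x^{\pm1},y^{\pm1}]$. By \S\ref{sec:cy} it defines a Calabi-Yau structure $\eta$ on $B$, and we may choose $\tilde\eta$ with $\pi(\tilde\eta)=\sigma$.

Then $\hat o=uE$, where $\pi(E)=t^p\,x^{p-1}\otimes x$. Suppose that $\hat o$ is a boundary. Comparing coefficients of $u$ gives $x^{p-1}\otimes x=\sB\xi_0+\mathsf b\xi_2$ for some $\xi_i\in\C_i(A)$. Hence $x^{p-1}\dd x=\dd\xi_0$ in $\Omega^1_{A/k}$, which is impossible in characteristic $p$.
\end{proof}

In case (a) the obstruction concerns only the class $\eta$. In dimension three the algebra itself can be obstructed.

\begin{example}
Let $\operatorname{char}k=p$, $R=k[t]/(t^{p+1})$ and $q=1+t$. The automorphisms $y:x\mapsto qx$ and $w:x\mapsto x+tx^{p+1}$ of $R[x^{\pm1}]$ commute and fix $\dd\log x$. By Lemma \ref{lem:crossed}, $B=R[x^{\pm1}]\rtimes\mathbb Z^2$ is a $3$-Calabi-Yau deformation of $k[x^{\pm1},y^{\pm1},w^{\pm1}]$.

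Suppose that $B'$ is a flat algebra over $k[t]/(t^{p+2})$ lifting $B$, and lift $x,y,w$ to units of $B'$. The ideal $t^{p+1}B'$ is central. So conjugation by $yw$ agrees with conjugation by $wy$. Write $yxy^{-1}=qx+\alpha$ and $wxw^{-1}=x+tx^{p+1}+\beta$ with $\alpha,\beta\in t^{p+1}B'$. Applying the two conjugations to $x$ gives
\[
qx+tq^{p+1}x^{p+1}+\alpha+\beta=qx+tqx^{p+1}+\alpha+\beta.
\]
Hence $t^{p+1}x^{p+1}=0$, contradicting flatness. So $B$ does not lift even as an associative algebra.
\end{example}

\appendix
\section{A computation on a nilmanifold}
We use the notation of \S\ref{sec:construction}.

\begin{lemma}\label{lem:number}
In integral cohomology we have $\langle c^m\cup\epsilon,[\Gamma]\rangle=\pm m!\,(m-1)!$.
\end{lemma}
\begin{proof}
We may compute with real coefficients. Let $f_j=\binom rj$, and let $x_0,\ldots,x_{m-1}$ be the basis of $U^*$ dual to the basis $f_0,\ldots,f_{m-1}$ of $U$. We denote group elements and their logarithms by the same letters. The Lie algebra of the real Malcev completion $\hat\Gamma_{\mathbb R}$ then has the basis
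\[
q,\quad z,\quad x_0,\ldots,x_{m-1},\quad f_0,\ldots,f_{m-2},\quad a.
\]
The formulas of \S\ref{sec:construction} give, for $f\in V$ and $x\in U^*$,
\[
[a,z]=q,\qquad[f,x]=x(f)\,z+x(rf)\,q.
\]
Furthermore $[a,-]$ preserves $U^*_{\mathbb R}$ and $V_{\mathbb R}$, and all other brackets of basis vectors are zero.

Up to sign, $c$ is the Euler class of the circle bundle $\hat\Gamma\backslash\hat\Gamma_{\mathbb R}\to\Gamma\backslash\Gamma_{\mathbb R}$. The left invariant form $q^*$ of the dual basis is a connection on this bundle. So $\pm c$ is represented by the invariant $2$-form $\Omega$ which assigns to two vectors the coefficient of $q$ in their bracket. Since $rf_j=jf_j+(j+1)f_{j+1}$, we find
\[
\Omega=a^*\wedge z^*+\sum_{j=0}^{m-2}f_j^*\wedge\bigl(j\,x_j^*+(j+1)\,x_{j+1}^*\bigr).
\]
On $U^*$ we have $\epsilon(x)=x(1)$, so $\epsilon$ is represented by $x_0^*$. Therefore
\[
\Omega^m\wedge x_0^*=\pm m!\,(m-1)!\;a^*\wedge z^*\wedge f_0^*\wedge\cdots\wedge f_{m-2}^*\wedge x_0^*\wedge\cdots\wedge x_{m-1}^*.
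\]
The manifold $\Gamma\backslash\Gamma_{\mathbb R}$ is an iterated torus bundle with lattices $\Lambda$, $V$ and $\langle a\rangle$. We have used integral bases of these lattices, so the wedge product on the right has integral $\pm1$.
\end{proof}

\end{document}
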